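# Long time behaviour of Mean Field Games without confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the long time behaviour of monotone mean field games in the whole space when nothing confines the players. The noise is Brownian or a pure jump Lévy process of order $\sigma\in(1,2)$, the environment is homogeneous at infinity, and the interaction is repulsive and smoothing. We prove that the equilibrium always converges at intermediate times, without time averaging. The limit is the stationary state of largest mass $M\le 1$, or the vacuum if there is no stationary state, and the remaining mass escapes to infinity. The ergodic constant satisfies $\lambda\le0$ and $\lambda(1-M)=0$. For jump noise and $\lambda<0$ the convergence has an algebraic rate, and it cannot be exponential. The proof rests on a Liouville theorem that needs no assumption at infinity: every nontrivial eternal solution with bounded derivatives is stationary.

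## 1. Introduction

Mean field games (MFGs), introduced by Lasry and Lions [LL] and by Huang, Malhamé and Caines [HMC], model Nash equilibria among a continuum of identical players. This paper concerns the behaviour for large $T$ of the system

$$
\begin{cases}
-\partial_tu-\mathcal Lu+H(x,Du)=F(x,m(t))&\text{in }(0,T)\times\mathbb R^d,\\
\partial_tm-\mathcal L^*m-\operatorname{div}\big(mD_pH(x,Du)\big)=0&\text{in }(0,T)\times\mathbb R^d,\\
m(0)=m_0,\qquad u(T)=g.
\end{cases}\tag{1.1}
$$

Here $\mathcal L$ is the Laplacian or a nonlocal operator of order $\sigma\in(1,2)$, and it generates a Lévy process $Z$. A player chooses the velocity $v$ in $dX_t=v_t\,dt+dZ_t$ and pays

$$
\mathbb E\Big[\int_0^T\big(L(X_t,v_t)+F(X_t,m(t))\big)dt+g(X_T)\Big],\qquad L(x,v)=\sup_p\{-p\cdot v-H(x,p)\}.
$$

The function $u$ is the value of this problem and $m(t)$ is the law of the optimal state. The model case is

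$$
H(x,p)=\tfrac12|p|^2+b(x)\cdot p,\qquad F(x,m)=V(x)+\kappa\,(K*m)(x),\tag{1.2}
$$

where $\kappa>0$, the functions $b,V,K$ decay at infinity, and $K\ge0$ is positive definite.

The *turnpike property* says that $(Du(t),m(t))$ is close to a stationary state when $t$ and $T-t$ are both large. On the torus it is known, with an exponential rate, for monotone couplings [CLLP1, CLLP2, CP], for mildly non-monotone ones [CiP], and with common noise [CMY].

The turnpike results we know in $\mathbb R^d$ all assume a mechanism that holds the population together. This is a uniform Lyapunov condition in [ABC], a dissipative drift in [CCDE], and displacement monotonicity in [CM]. For deterministic games it is a gap, uniform in $m$, between the cost at infinity and its minimum [CCMW, BK]. The work closest to ours is that of Ersland, Jakobsen and Porretta [EJP]. They prove an exponential turnpike for fractional diffusion with a drift of Ornstein–Uhlenbeck type, and they raise the problem of weaker confinement [EJP, Remark 2.3]. Much less is known without confinement. See [CG, Remark 3.3] on the expected vanishing of $m$ for small aggregating couplings, and [Mu] for self-similar spreading in one-dimensional first order games.

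Our aim is to settle the question when there is no such mechanism. The players may wish to stay near a well of $V$, but congestion may drive them out. The usual ergodic system can then have no solution. The right limit problem turns out to be

$$
\begin{cases}
\lambda-\mathcal L\bar u+H(x,D\bar u)=F(x,\bar m)&\text{in }\mathbb R^d,\\
-\mathcal L^*\bar m-\operatorname{div}\big(\bar mD_pH(x,D\bar u)\big)=0&\text{in }\mathbb R^d,\\
0<M:=\bar m(\mathbb R^d)\le1,\qquad\lambda\le0,\qquad\lambda(1-M)=0.
\end{cases}\tag{1.3}
$$

The last line is an indifference condition. Wandering off costs $0$ per unit time and staying costs $\lambda$, so part of the population leaves only if $\lambda=0$.

We prove that (1.3) has at most one solution, and that this solution is the turnpike. If it has none, all the mass escapes. For the coupling in (1.2) there is a capacity $\kappa_c$ such that the retained mass is exactly $\min(1,\kappa_c/\kappa)$. This is a dynamic counterpart of the maximal charge that an atom can bind in Thomas–Fermi–von Weizsäcker theory [BBL].

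Three ingredients of the confined theory are unavailable: a gradient bound independent of $T$, a Lyapunov function, and a known stationary solution to compare with. They are replaced as follows.

In Section 3 we obtain the gradient bound. For general bounded time-dependent costs such a bound fails, at least for first order equations [KKS]. We adapt the dyadic comparison of mean velocities from [KKS], and use the finiteness of the mass to make the errors summable. The details are in the Appendix. Section 4 treats the Fokker–Planck equation.

In Section 5 we compare a solution with its own time translates. This device is known from regularity theory [Sa, GM]. Here it yields a decay estimate and the Liouville theorem, without any ergodicity.

Section 6 contains the proofs of the turnpike results. Its key step is that no mass can leave while staying is profitable. The Lyapunov function for this step is built from $u$ itself, as in ergodic control with near-monotone costs [ABG].

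**Notation.** We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $B_r(x)$ for open balls, and $B_r=B_r(0)$. The space $C_b^\infty$ consists of the functions that are bounded together with all their derivatives. We denote by $\mathcal M$ the set of nonnegative measures on $\mathbb R^d$ of mass at most one. With the weak-$*$ topology of $C_0(\mathbb R^d)^*$ it is compact and metrizable. We set $\|\mu\|_{TV}=|\mu|(\mathbb R^d)$. Positive constants $c,C$ may change from line to line and never depend on $T$.

## 2. Assumptions and main results

Fix $a\in(0,1)$, which may be arbitrarily small.

**($\nu$)** (Noise) Either $\sigma=2$ and $\mathcal L=\Delta$, or $\sigma\in(1,2)$ and
$$
\mathcal L\phi(x)=\int\big(\phi(x+z)-\phi(x)-D\phi(x)\cdot z\big)\nu(z)\,dz,\qquad c|z|^{-d-\sigma}\le\nu(z)\le C|z|^{-d-\sigma}.
$$

**(H1)** (Smooth and convex) $H$ and all its derivatives are bounded on $\mathbb R^d\times B_R$ for every $R$. Moreover $cI\le D^2_{pp}H\le CI$ and $|D_xH|\le C(1+|p|)$.

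**(H2)** (Free motion at infinity) There is $H_\infty\in C^2(\mathbb R^d)$ with $H_\infty(0)=0$, $DH_\infty(0)=0$ and $cI\le D^2H_\infty\le CI$, such that
$$|H(x,p)-H_\infty(p)|\le C\langle x\rangle^{-a}(1+|p|).$$

**(F1)** (Smoothing) $F$ is continuous on $\mathbb R^d\times\mathcal M$, and $\{F(\cdot,m):m\in\mathcal M\}$ is bounded in $C_b^\infty$.

**(F2)** (Monotonicity) $\int(F(x,m_1)-F(x,m_2))\,d(m_1-m_2)>0$ for all $m_1\ne m_2$ in $\mathcal M$.

**(F3)** (Repulsion and decay)
$$-C\langle x\rangle^{-a}\le F(x,m)\le C\langle x\rangle^{-a}+C\int\langle x-y\rangle^{-a}\,dm(y).$$

These conditions hold for (1.2) if $b,V,K\in C_b^\infty$ are $O(\langle x\rangle^{-a})$, $K\ge0$, and the even part of $K$ is strictly positive definite on finite signed measures. Examples are $K=\langle x\rangle^{-a}$, $K=e^{-|x|^2}$ and $K=e^{-|x|^2}(1+\sin x_1)$. The last one gives a game with no potential structure.

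**Definition 2.1.** A *regular solution* on a time interval $I$ is a pair $(u,m)$ such that:

- $u$ solves the first equation of (1.1) classically, and each $D^ku$ with $k\ge1$ is bounded and continuous on $I\times\mathbb R^d$;
- $m\in C(I;\mathcal M)$ solves the second equation in the sense of distributions.

A *bound state* is a triple $(\lambda,\bar u,\bar m)$ with $\bar m\ne0$ and $\bar u(0)=0$ such that $(\bar u-\lambda t,\bar m)$ is a regular solution on $\mathbb R$. Its mass is $M=\bar m(\mathbb R^d)\in(0,1]$.

Throughout, $m_0$ is a probability measure and $g\in C_b^\infty$. Problem (1.1) then has a unique regular solution $(u^T,m^T)$; see Section 5.1. We put
$$\tau=\min(t,T-t).$$

**Theorem 2.2 (Turnpike).** *Assume ($\nu$), (H1)–(H2) and (F1)–(F3).*

*(a) If there is no bound state, then $m^T(t)\to0$ in $L^1_{\rm loc}$ as $\tau\to\infty$, and $u^T(0,x)/T\to0$ as $T\to\infty$.*

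*(b) Otherwise exactly one bound state $(\lambda,\bar u,\bar m)$ satisfies (1.3), and it is the bound state of largest mass. As $\tau\to\infty$,*
$$
Du^T(t)\to D\bar u\quad\text{and}\quad\partial_tu^T(t)\to-\lambda\quad\text{locally uniformly},
$$
$$
m^T(t)\to\bar m\ \text{ in }L^1_{\rm loc},\qquad\|m^T(t)-\bar m\|_{TV}\to1-M .
$$

In particular, the turnpike property holds in total variation if and only if the usual ergodic system, with mass one, has a regular solution.

**Theorem 2.3 (Rate).** *In case (b), suppose that $\sigma<2$, $\lambda<0$, and $m_0(B_R^c)\le CR^{-k}$ for some $k>0$. Then there are $\omega=\omega(d,\sigma,k)>0$ and $C$ such that, for $0<t<T$,*
$$
\|m^T(t)-\bar m\|_{TV}+\sup_x\frac{|Du^T(t,x)-D\bar u(x)|}{\langle x\rangle}\le C\big(t^{-\omega}+(T-t)^{-\omega}\big).\tag{2.1}
$$
*If $k\ge1$, for instance if $m_0$ has compact support, then also*
$$
\|m^T(t)-\bar m\|_{TV}\ge c\,t^{1-\sigma}\qquad\text{for }1\le t\le T.\tag{2.2}
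$$

Thus the exponential rate of [EJP] is lost when the players are held together only by their own incentives.

**Theorem 2.4 (Liouville).** *Assume only ($\nu$), (H1), (F1), and (F2) with $\ge$ in place of $>$. Let $(u,m)$ be a regular solution on $\mathbb R$ with $m\ne0$. Then $m$ is independent of time and $u(t,x)=u(0,x)-\lambda t$ for some $\lambda\in\mathbb R$.*

This excludes periodic orbits, travelling waves and connecting orbits, in any bounded environment.

**Corollary 2.5 (Capacity).** *Assume ($\nu$) and (H1)–(H2), and let $F=V+\kappa K*m$ with $V,K$ as above. There is $\kappa_c\in[0,\infty]$ such that the limit of $m^T(t)$ has mass $\min(1,\kappa_c/\kappa)$. Moreover $\lambda<0$ if $\kappa<\kappa_c$. For $H=\frac12|p|^2$ and any such $K$, one has $\kappa_c=0$ if $V\ge0$, and there is a $V$ with $\kappa_c=1$.*

**Remark 2.6.** Our data are smoother than those of [EJP], and $H$ is uniformly convex instead of globally Lipschitz. Condition (H2) allows slowly confining drifts of size $|x|^{\gamma-1}$ with $\gamma<1$, but not the range $1\le\gamma<2$. We do not claim that $\omega$ is optimal, and we prove no rate when $\lambda=0$ or $\sigma=2$.

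## 3. Estimates for the Hamilton–Jacobi–Bellman equation

### 3.1. The diffusion operator

Let $\Gamma(\phi)=\mathcal L(\phi^2)-2\phi\mathcal L\phi$. It equals $2|D\phi|^2$ if $\sigma=2$, and $\int(\phi(x+z)-\phi(x))^2\nu(z)dz$ otherwise.

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$, and put $\chi_R(x)=\chi(|x|/R)$. Fix also $\zeta\in C_c^\infty(\mathbb R)$ with $\zeta(s)=s$ on $[-1,1]$.

Splitting the integral at $|z|=R$ gives $|\mathcal L\phi|\le C(R^{2-\sigma}\|D^2\phi\|_\infty+R^{1-\sigma}\|D\phi\|_\infty)$. Hence
$$
|\mathcal L\chi_R|\le CR^{-\sigma},\qquad\mathbb P(|Z_t|\ge R)\le CtR^{-\sigma}.\tag{3.1}
$$
If $|D\phi|\le G$ and $\psi\in\{\chi,\zeta\}$, then
$$
\big|\mathcal L[\psi(\phi/R)]-R^{-1}\psi'(\phi/R)\mathcal L\phi\big|\le C(G/R)^\sigma.\tag{3.2}
$$
For $\sigma=2$ this is the chain rule. For $\sigma<2$ the integrand is at most $C\min(G^2|z|^2/R^2,G|z|/R)$.

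Suppose $dX=v\,dt+dZ$ and $|D\phi|\le G$. The martingale part $N$ in Itô's formula for $\phi(s,X_s)$ satisfies
$$
\mathbb E\sup_{s\le t}|N_s|\le CGt^{1/\sigma}.\tag{3.3}
$$
To see this, use Doob's $L^2$ inequality for the Brownian part or for the jumps with $|z|\le t^{1/\sigma}$, and the first moment for the larger jumps. The same bound holds for $Z$, with $G=1$.

The density $p_t$ of $Z_t$ satisfies
$$
\|p_t\|_\infty\le Ct^{-d/\sigma},\qquad\|Dp_t\|_{L^1}\le Ct^{-1/\sigma},\qquad p_t(z)\ge ct\langle z\rangle^{-d-\sigma}\ \text{ if }\sigma<2,\ t\le1.\tag{3.4}
$$
These bounds are classical for Gaussian and isotropic stable densities, the latter being comparable to $\min(t^{-d/\sigma},t|z|^{-d-\sigma})$ [BG]. For general $\nu$, the process $Z$ is the sum of an isotropic stable process and an independent Lévy process satisfying (3.3). Then (3.4) follows by convolution.

**Lemma 3.1.** *Let $q\in\{1,\infty\}$, and let $\phi\in L^\infty(0,1;W^{1,q})$ solve $\partial_t\phi=\mathcal L\phi+b_1\cdot D\phi+b_0\phi+f$ with $b_0,b_1$ bounded. Then, for $0<t\le1$,*
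$$
\|D\phi(t)\|_q\le C\min\big(t^{-1/\sigma}\|\phi(0)\|_q,\ \|\phi(0)\|_{W^{1,q}}\big)+C\sup_s\|f(s)\|_q .
$$
*The same holds with $\mathcal L^*$ in place of $\mathcal L$.*

*Proof.* Let $y(t)=\|\phi(t)\|_{W^{1,q}}$. By Duhamel's formula and (3.4), $y(t)$ is bounded by the right-hand side above plus $C\int_0^t(t-s)^{-1/\sigma}y(s)ds$. Since $1/\sigma<1$, the singular Gronwall lemma [He, Lemma 7.1.1] removes the integral at the cost of a larger constant. ∎

### 3.2. Bounds independent of the horizon

In this subsection $m\in C(I;\mathcal M)$ is arbitrary, and $u$ is a classical solution, with bounded space derivatives, of
$$
-\partial_tu-\mathcal Lu+H(x,Du)=F(x,m(t)).\tag{3.5}
$$
We write
$$\mathcal B=D_pH(x,Du),\qquad\mathcal A=\mathcal A_t=\mathcal L-\mathcal B(t,\cdot)\cdot D.$$
By the definition of $L$,
$$
(\partial_t+\mathcal L+v\cdot D)u\ge-L(x,v)-F(x,m(t)),\quad\text{with equality for }v=-\mathcal B.\tag{3.6}
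$$

Let $L_\infty$ be the Lagrangian of $H_\infty$. It is uniformly convex. The maximizers in the definitions of $L$ and $L_\infty$ satisfy $|p|\le C(1+|v|)$. Therefore
$$
c|v|^2\le L_\infty(v)\le C|v|^2,\qquad|L(x,v)-L_\infty(v)|\le C\langle x\rangle^{-a}(1+|v|).\tag{3.7}
$$
Fix $\rho\in(1/\sigma,1)$ and define $\eta>0$ by $2\eta=\min(1-\rho,\,a/\sigma)$.

The first estimate says that a player moving at constant velocity pays little congestion.

**Lemma 3.2.** *Let $G=1+\|Du\|_\infty$. For $w\in\mathbb R^d$ and $[t,t+\ell]\subset I$,*
$$
u(t,x)\le u(t+\ell,x+\ell w)+\ell L_\infty(w)+C(G+|w|)\langle\ell\rangle^{1-2\eta},\tag{3.8}
$$
*with $C$ independent of $u$ and $m$.*

*Proof.* Apply Itô's formula and (3.6) along $Y_s=x+sw+Z_s$. By the first bound in (3.4) and $a<d$, we have $\mathbb E\langle Y_s-y\rangle^{-a}\le Cs^{-a/\sigma}$ for all $y$. By (3.7) and (F3), the expected running cost is thus at most $\ell L_\infty(w)+C(1+|w|)\ell^{1-a/\sigma}$. Removing $Z_\ell$ from the endpoint costs at most $G\,\mathbb E|Z_\ell|\le CG\ell^{1/\sigma}$. ∎

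For each $T$, equation (3.5) with $u(T)=g$ has a unique solution that is bounded with all its space derivatives. Duhamel's formula gives a local solution. The maximum principle and $|D_xH|\le C(1+|p|)$ bound $u$ and $Du$ by a constant depending on $T$, and Lemma 3.1 then bounds the higher derivatives. The next result removes the dependence on $T$.

**Proposition 3.3.** *Let $u$ solve (3.5) on $[0,T]$ with $u(T)=g$. With constants independent of $T$ and $m$:*

*(a) $Du$ and $\partial_tu$ are bounded, together with all their space derivatives;*

*(b) $u(t,x)\ge u(t,0)-C\langle x\rangle^{1-\eta}$ for all $t$ and $x$.*

*Proof.* The bound on $Du$ and part (b) are proved in Appendix A. A derivative $\phi$ of $u$ of order $k\ge1$ solves $(\partial_t+\mathcal A)\phi=f$, where $f$ is bounded in terms of $Du,\dots,D^ku$. Lemma 3.1, applied backward in time on unit intervals, then bounds $D^{k+1}u$. The bounds on $\partial_tu$ follow from the equation. ∎

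## 4. Estimates for the Fokker–Planck equation

In this section $\mathcal B$ is a continuous vector field such that $\mathcal B$ and $\partial_t\mathcal B$ are bounded with all their space derivatives. This is the case for every regular solution, and constants may depend on these bounds. Let $m\in C(I;\mathcal M)$ solve
$$\partial_tm-\mathcal L^*m-\operatorname{div}(m\mathcal B)=0.$$
Let $P_{s,t}$ be the transition kernel of $dX=-\mathcal B\,dt+dZ$.

**Lemma 4.1.** *(a) The mass of $m$ is constant, $m(t)=P_{s,t}^*m(s)$, and*
$$\frac d{dt}\int\phi\,dm=\int(\partial_t+\mathcal A)\phi\,dm\qquad\text{for }\phi\in C_b^{1,2}.$$
*If $\mathcal B$ and $m$ are stationary, then $\int\mathcal A\phi\,dm=0$ whenever $D\phi$ and $D^2\phi$ are bounded and continuous.*

*(b) If $s<t$ and $R\ge3\|\mathcal B\|_\infty(t-s)$, then*
$$
m(t)(B_R^c)\le m(s)(B_{R/3}^c)+C(t-s)R^{-\sigma}.\tag{4.1}
$$

*(c) If $[t-1,t]\subset I$, then $m(t)$ has a density with $BV$ norm at most $C$. If moreover $m\ne0$, then $m(t)$ charges every ball. For $\sigma<2$ and $r\le1$,*
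$$
P_{t-1,t}(y,B_r(x))\ge c\,r^{d+1}\langle x-y\rangle^{-d-\sigma}.\tag{4.2}
$$

*Proof.* (a) Test with mollifications of $(1-\chi_R)\phi$ and let $R\to\infty$. Then choose $\phi=1$, and $\phi=P_{\cdot,t}\psi$ with $\psi\in C_c^\infty$. For the last claim, test with $R\zeta(\phi/R)$ and use (3.2).

(b) This follows from (3.1) and $|X_t-X_s|\le\|\mathcal B\|_\infty(t-s)+|Z_t-Z_s|$.

(c) The $BV$ bound follows from Lemma 3.1 with $q=1$, after mollifying $m(t-1)$. Next let $\varepsilon=r/(2+2\|\mathcal B\|_\infty)$. Then $X_t\in B_r(x)$ whenever $Z_t-Z_{t-\varepsilon}\in B_{r/2}(x-X_{t-\varepsilon})$. This increment is independent of $X_{t-\varepsilon}$ and has a positive density, so every ball is charged. If $X_{t-1}=y$, then $|X_{t-\varepsilon}-y|\le C$ with probability at least $\frac12$. Now (3.4) gives (4.2). ∎

The next inequality bounds the generator by a first order quantity, which is the quantity that monotonicity controls.

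**Lemma 4.2.** *Let $\theta=\frac{\sigma-1}{2\sigma}$ and $[t-1,t+1]\subset I$. If $\|D\phi\|_{C^4}\le C_0$, then*
$$
\int|\mathcal A_t\phi|\,dm(t)\le C\Big(\int|D\phi|^2dm(t)\Big)^\theta,
$$
*where $C$ depends also on $C_0$.*

*Proof.* Let $y(s)=\int|D\phi|^2dm(s)$. Applying Lemma 4.1(a) twice gives $y+|y''|\le C$. Since $y\ge0$, Taylor's formula gives $|y'(t)|\le y(t)/\varepsilon+C\varepsilon$ for all $\varepsilon\le1$. Hence $|y'(t)|\le Cy(t)^{1/2}$.

Write $\Gamma(D\phi)=\sum_i\Gamma(\partial_i\phi)$. Since $\mathcal A|D\phi|^2=\Gamma(D\phi)+2D\phi\cdot\mathcal AD\phi$, we obtain
$$
\int\Gamma(D\phi)\,dm(t)\le Cy(t)^{1/2}.\tag{4.3}
$$

We claim that $|\mathcal L\phi|\le C\,\Gamma(D\phi)^{(\sigma-1)/\sigma}$. This is clear for $\sigma=2$. For $\sigma<2$, write the integrand of $\mathcal L\phi$ as $\int_0^1(D\phi(x+sz)-D\phi(x))\cdot z\,ds$ and change variables. This gives
$$
|\mathcal L\phi(x)|\le C\int|D\phi(x+z)-D\phi(x)|\,|z|^{1-d-\sigma}dz.\tag{4.4}
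$$
By the Cauchy–Schwarz inequality on $B_R$, the right-hand side is at most $CR^{1-\sigma/2}\Gamma(D\phi)^{1/2}+CR^{1-\sigma}$. Optimizing in $R$ proves the claim.

By (4.3) and Jensen's inequality, $\int|\mathcal L\phi|\,dm(t)\le Cy(t)^\theta$. The drift contributes at most $Cy(t)^{1/2}\le Cy(t)^\theta$. ∎

## 5. Eternal and stationary solutions of the MFG system

### 5.1. Time translates and the Liouville theorem

Let $(u_1,m_1)$ and $(u_2,m_2)$ be regular solutions with generators $\mathcal A^1$ and $\mathcal A^2$. Put $w=u_1-u_2$ and $\delta F=F(\cdot,m_1)-F(\cdot,m_2)$. Subtracting the equations gives
$$
(\partial_t+\mathcal A^1)w=-Q_1-\delta F,\qquad(\partial_t+\mathcal A^2)w=Q_2-\delta F.\tag{5.1}
$$
Here, for $\{i,j\}=\{1,2\}$,
$$Q_i=H(x,Du_j)-H(x,Du_i)-D_pH(x,Du_i)\cdot(Du_j-Du_i).$$
By convexity and monotonicity, the dissipation
$$
\mathcal D:=\int Q_1\,dm_1+\int Q_2\,dm_2+\int\delta F\,d(m_1-m_2)\quad\text{satisfies}\quad\mathcal D\ge c\int|Dw|^2d(m_1+m_2).\tag{5.2}
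$$
If $w$ is bounded, we obtain the Lasry–Lions identity
$$
\frac d{dt}\int w\,d(m_1-m_2)=-\mathcal D.\tag{5.3}
$$

Well-posedness of (1.1) for fixed $T$ follows in the usual way [LL, EJ]. Given $m\in C([0,T];\mathcal M)$, solve (3.5) and then the Fokker–Planck equation. This map is continuous and has equicontinuous range, so Schauder's theorem gives a fixed point. Identity (5.3) and (F2) give uniqueness.

For a single regular solution, let $\mathcal D(s,t)$ be the dissipation between $(u(s),m(s))$ and $(u(t),m(t))$.

**Proposition 5.1.** *Under the assumptions on the data in Theorem 2.4, let $(u,m)$ be a regular solution on $[-\tau,\tau]$ with $\tau\ge8$. Then*
$$
\int_{-\tau/4}^{\tau/4}\mathcal D(t,t+h)\,dt\le Ch\Big(\frac h\tau\Big)^\theta\qquad\text{for }0\le h\le\tau/8 .
$$
*The constant depends on the solution only through the bounds on $D^ku$, $k\ge1$.*

*Proof.* Let
$$\Psi_h(t)=\int\big(u(t+h)-u(t)\big)\,d\big(m(t+h)-m(t)\big).$$
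Although $u$ may be unbounded, $\partial_tu$ is bounded by the equation. So $|\Psi_h|\le Ch$. By (5.3), $\Psi_h'(t)=-\mathcal D(t,t+h)$. Hence, for all $h\in[0,\tau]$,
$$
\int_{-\tau}^{\tau-h}\mathcal D(t,t+h)\,dt\le Ch.\tag{5.4}
$$

The Fokker–Planck equation also gives
$$
\Psi_h(t)=\int_0^h\int\mathcal A_{t+s}\big(u(t+h)-u(t)\big)\,dm(t+s)\,ds .
$$
Split $u(t+h)-u(t)=[u(t+h)-u(t+s)]+[u(t+s)-u(t)]$. Apply Lemma 4.2 and (5.2) to each bracket. For $|t|\le\tau/2$ we get
$$
|\Psi_h(t)|\le C\int_0^h\big[\mathcal D(t+s,t+h)^\theta+\mathcal D(t,t+s)^\theta\big]ds .
$$

By Jensen's inequality and (5.4), the averages of $|\Psi_h|$ over $[-\frac\tau2,-\frac\tau4]$ and over $[\frac\tau4,\frac\tau2]$ are at most $Ch(h/\tau)^\theta$. Choose a point in each interval where this bound holds, and integrate $\Psi_h'$ between them. ∎

**Proof of Theorem 2.4.** Letting $\tau\to\infty$ in Proposition 5.1 gives $\mathcal D\equiv0$. Since $m(t)$ charges every ball, $Du$ is independent of time, and so is $\mathcal A$.

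It remains to show that $m$ is stationary. This is a form of the zero–two law [OS], and we give a direct proof. Let $P_s$ be the semigroup of $\mathcal A$, let $\phi\in C_c^\infty$, and put $\phi_s=P_s\phi$. By the maximum principle and Lemma 3.1, the family $(\phi_s)_{s\ge0}$ is bounded in $C_b^\infty$.

Differentiating $\int\phi\,dm(t)=\int\phi_s\,dm(t-s)$ in $t$ gives
$$
\frac d{dt}\int\phi\,dm(t)=\int\mathcal A\phi_s\,dm(t-s)\qquad\text{for every }s\ge0.\tag{5.5}
$$
We also have $\frac d{ds}\int\phi_s^2\,dm(t-s)=-\int\Gamma(\phi_s)\,dm(t-s)$. So the last integral tends to $0$ along a sequence $s_n\to\infty$.

Moreover $\Gamma(\phi_s)\ge c|D\phi_s|^{4-\sigma}$. For $\sigma<2$ this follows by integrating over the set where $|z|\le c|D\phi_s(x)|$ and $z\cdot D\phi_s(x)\ge\frac12|z||D\phi_s(x)|$. On that set $\phi_s(x+z)-\phi_s(x)\ge\frac14|z||D\phi_s(x)|$.

Hence $\int|D\phi_{s_n}|^2dm(t-s_n)\to0$, and Lemma 4.2 shows that (5.5) vanishes. So $m$ is stationary. Finally, $\partial_tu$ is independent of $t$ by the equation, and independent of $x$ because $\partial_tDu=0$. ∎

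### 5.2. Bound states

From now on all the assumptions of Section 2 are in force.

**Lemma 5.2.** *Every bound state has $\lambda\le0$. Two distinct bound states satisfy*
$$
(\lambda_1-\lambda_2)(M_1-M_2)>0.\tag{5.6}
$$
*Consequently, a bound state with $\lambda(1-M)=0$ has strictly larger mass than every other bound state.*

*Proof.* Lemma 3.2 with zero velocity gives $\lambda\ell\le C\langle\ell\rangle^{1-2\eta}$ for all $\ell>0$. So $\lambda\le0$.

For two bound states, $\partial_tw=\lambda_2-\lambda_1$ in (5.1). Integrate the two identities against $\bar m_1$ and $\bar m_2$ respectively, use Lemma 4.1(a), and subtract. The result is $(\lambda_1-\lambda_2)(M_1-M_2)=\mathcal D$. If $\mathcal D=0$, then $\bar m_1=\bar m_2$ by (F2), and $D\bar u_1=D\bar u_2$ by (5.2) and Lemma 4.1(c). So the two states coincide.

If $\lambda_1(1-M_1)=0$, then $\lambda_1\ge\lambda_2$ or $M_1\ge M_2$. In either case (5.6) gives $M_1>M_2$. ∎

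If a bound state exists, a player who is alone can earn at a fixed positive rate.

**Lemma 5.3.** *Suppose that a bound state exists. There is $c_*>0$ with the following property. For each $C_0$ there is $\ell>0$ such that every regular solution $(u,0)$ on $\mathbb R$ with $|Du|+|\partial_tu|\le C_0$ satisfies*
$$u(0,0)-u(\ell,0)\le-c_*\ell .$$

*Proof.* Use the second identity in (5.1) with $(u_1,m_1)=(u,0)$ and $(u_2,m_2)=(\bar u-\lambda t,\bar m)$, and integrate it against $\bar m$. Since $\lambda\le0$,
$$
\int\partial_tu\,d\bar m\ge\int\big(F(x,\bar m)-F(x,0)\big)d\bar m=:2c_*.
$$
By (F2), $c_*>0$. Integrating in time gives
$$
M\big(u(\ell,0)-u(0,0)\big)\ge2c_*\ell-2C_0\int\min(|x|,\ell)\,d\bar m .
$$
The last integral is $o(\ell)$ by dominated convergence, and $M\le1$. ∎

## 6. The turnpike property

### 6.1. No mass leaves while staying is profitable

For $\ell>0$ and $t\le T-\ell$, define the local cost per unit time
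$$
\lambda^T_\ell(t)=\frac{u^T(t,0)-u^T(t+\ell,0)}\ell .
$$

**Lemma 6.1.** *Let $\ell,\varepsilon>0$, and suppose that $\lambda_\ell^T\le-\varepsilon$ on $[t_1,t_2]$. Then*
$$
m^T(t_2)(B_R^c)\le m^T(t_1)(B_{cR}^c)+CR^{1-\sigma}\qquad\text{for all }R>0 .
$$
*The constants depend on $\ell$ and $\varepsilon$, but not on $T,t_1,t_2$.*

*Proof.* We drop the index $T$ and put
$$
W(t,x)=u(t,x)-\frac1\ell\int_t^{t+\ell}u(s,0)\,ds+\delta\langle x\rangle .
$$
By (3.6), (3.7), (F3) and Proposition 3.3(a), on $[t_1,t_2]$ we have
$$
(\partial_t+\mathcal A)W=-L(x,-\mathcal B)-F+\lambda_\ell+\delta\mathcal A\langle x\rangle\le C\langle x\rangle^{-a}-\varepsilon+C\delta .
$$
Fix $\delta>0$ with $C\delta\le\varepsilon/4$. By both parts of Proposition 3.3,
$$
\tfrac\delta2|x|-C\le W(t,x)\le C\langle x\rangle.\tag{6.1}
$$
Thus there is $A_0>0$ such that $(\partial_t+\mathcal A)W\le-\varepsilon/2$ wherever $W\ge A_0/2$.

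We turn this negative drift into a tail bound, in the spirit of [PR]. For $A\ge A_0$, let $r(t)=A+\frac\varepsilon2(t_2-t)$ and $\phi=\chi(W/r)$. We have $r/2\le W\le r$ wherever $\chi'(W/r)\ne0$. So (3.2) gives
$$
(\partial_t+\mathcal A)\phi\le\frac{\chi'(W/r)}r\Big((\partial_t+\mathcal A)W+\frac{\varepsilon W}{2r}\Big)+Cr^{-\sigma}\le Cr^{-\sigma}.
$$
Integrate against $m$ and use $\sigma>1$:
$$
m(t_2)\{W\ge A\}\le m(t_1)\{W>A/2\}+CA^{1-\sigma}.
$$
For large $R$, take $A=\delta R/4$ and use (6.1). For the remaining $R$ it suffices to enlarge $C$. ∎

### 6.2. Proof of the main result

**Proof of Theorem 2.2.**

*Step 1: limit points.* Let $\min(t_n,T_n-t_n)\to\infty$, and consider
$$
u^{T_n}(t_n+\cdot,\cdot)-u^{T_n}(t_n,0),\qquad m^{T_n}(t_n+\cdot).
$$
By Proposition 3.3, Lemma 4.1(a) and the Arzelà–Ascoli theorem, a subsequence converges. The first component converges locally uniformly with all space derivatives. The second converges in $\mathcal M$, locally uniformly in time.

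We can pass to the limit in both equations. Indeed, $F$ is continuous, the large jumps have a first moment, and $\mathcal L\phi\in C_0$ for $\phi\in C_c^\infty$. The time derivatives converge by the equation. At each time the measures converge in $L^1_{\rm loc}$, by the $BV$ bound.

The limit is a regular solution on $\mathbb R$, with bounds independent of the sequence. By Theorem 2.4, either it is a bound state or its measure is zero.

*Step 2: proof of (a).* If there is no bound state, Step 1 gives $m^T(t)\to0$ in $L^1_{\rm loc}$. By (3.6), (3.7) and (F3),
$$
\int u^T(0)\,dm_0\ge-C-C\int_0^T\!\!\int\langle x\rangle^{-a}dm^T(t)\,dt=-o(T).
$$
Lemma 3.2 gives $\sup_xu^T(0,x)\le o(T)$. For $T\ge1$ we also have $|u^T(0,x)-u^T(0,y)|\le C\min(|x-y|,T)$. Together these give $u^T(0,x)/T\to0$.

*Step 3: the indifference condition.* Now suppose that a bound state exists. Take $c_*$ and $\ell$ from Lemma 5.3, with the bounds of Step 1. Consider a limit point along $(T_n,t_n)$. Let $M_0$ be its mass and let $\lambda_0=\lim\lambda_\ell^{T_n}(t_n)$. Then:

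- if $M_0>0$, the limit is a bound state with ergodic constant $\lambda_0$;
- if $M_0=0$, then $\lambda_0\le-c_*$.

We claim that
$$
\lambda_0<0\quad\Longrightarrow\quad M_0=1.\tag{6.2}
$$
Choose $0<\varepsilon<\min(-\lambda_0,c_*)$. For large $n$, let $s_n$ be the smallest $s\in[0,t_n]$ such that $\lambda_\ell^{T_n}\le-\varepsilon$ on $[s,t_n]$. By Lemma 6.1,
$$
m^{T_n}(t_n)(B_R)\ge m^{T_n}(s_n)(B_{cR})-CR^{1-\sigma}.\tag{6.3}
$$

If $s_n$ is bounded along a subsequence, the measures $m^{T_n}(s_n)$ are tight along it, by (4.1). Letting $n\to\infty$ and then $R\to\infty$ in (6.3) gives $M_0=1$.

Otherwise $s_n\to\infty$, and $\lambda_\ell^{T_n}(s_n)=-\varepsilon$ by continuity. Step 1 gives a limit point along $(T_n,s_n)$, say of mass $M_1$. Since $-\varepsilon>-c_*$, we have $M_1>0$. So this limit is a bound state with constant $-\varepsilon$. By (6.3), $M_0\ge M_1$. Thus both limits are bound states, with $\lambda_0<-\varepsilon$ and $M_0\ge M_1$. This contradicts (5.6), and (6.2) is proved.

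*Step 4: conclusion.* By (6.2), the case $M_0=0$ is impossible. Hence every limit point is a bound state with $\lambda_0\le0$ and $\lambda_0(1-M_0)=0$. In particular (1.3) has a solution. By Lemma 5.2 it is unique and has the largest mass. So the local convergences hold along every sequence with $\tau\to\infty$.

Finally, $\|m^T(t)-\bar m\|_{TV}$ differs from $m^T(t)(B_R^c)$ by at most $\|m^T(t)-\bar m\|_{L^1(B_R)}+\bar m(B_R^c)$. Letting $\tau\to\infty$ and then $R\to\infty$ shows that it tends to $1-M$. ∎

### 6.3. The algebraic rate

**Proof of Theorem 2.3.** Here $M=1$. We drop the index $T$, and write $\bar{\mathcal B}$, $\bar{\mathcal A}$, $\bar P_s$ for the drift, generator and semigroup of the stationary state. The left-hand side of (2.1) is bounded, so it suffices to prove (2.1) for large $\tau$.

*Step 1: tails.* By Theorem 2.2, there is $\tau_0$ such that $\lambda_1^T(t)\le\lambda/2$ when $\tau\ge\tau_0$. Use Lemma 6.1 on that range, and (4.1) near the two ends. With $\beta=\min(k,\sigma-1)<1$, we get
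$$
m(t)(B_R^c)+\bar m(B_R^c)\le CR^{-\beta}\qquad\text{for }0\le t\le T.\tag{6.4}
$$
The bound for $\bar m$ follows by passing to the limit. Together with (4.2), this yields
$$
m(t)(B_r(x))\ge c\,r^{d+1}\langle x\rangle^{-d-\sigma}\qquad\text{for }t\ge1,\ r\le1.\tag{6.5}
$$

*Step 2: the gradient.* Let $w(s,x)=u(s,x)-u(s,0)-\bar u(x)$, so that $|w|\le C|x|$. It satisfies (5.1), with the bounded function $-\partial_su(s,0)-\lambda$ added to both right-hand sides.

The function $w$ need not be integrable against $\bar m$, so we use $w_R=R\zeta(w/R)$. Note that $\zeta'(w/R)=1$ on $B_{cR}$. The added function of time cancels because both measures have mass one. So (3.2) and (6.4) give, for $R\ge1$,
$$
\frac d{ds}\int w_R\,d(m-\bar m)\le-c\int|Du-D\bar u|^2dm+CR^{-\beta}.
$$
Integrate over $[t,t+\ell]$ with $\ell=\tau^{\theta/4}$ and $R=\ell^{1/2}$, and use $|w_R|\le CR$. We find $h\in[0,\ell]$ with
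$$
\int|Du(t+h)-D\bar u|^2dm(t+h)\le C\tau^{-\theta\beta/8}.
$$
For this $h$, Proposition 5.1 on $[t-\tau,t+\tau]$ gives
$$
\int_t^{t+1}\!\!\int|Du(s+h)-Du(s)|^2dm(s)\,ds\le C\ell^2\tau^{-\theta}=C\tau^{-\theta/2}.
$$

Both differences are bounded and Lipschitz in time and space. If one of them has size $\delta$ at a point, it has size at least $\delta/2$ within distance $c\delta$ of that point. By (6.5), it follows that
$$
|Du(t+h,x)-D\bar u(x)|^{d+4}+|Du(t+h,x)-Du(t,x)|^{d+4}\le C\langle x\rangle^{d+\sigma}\tau^{-\theta\beta/8}.
$$
With $\omega_1=\frac{\theta\beta}{8(d+4)}$, we conclude that
$$
|Du(t,x)-D\bar u(x)|\le C\langle x\rangle\tau^{-\omega_1},\qquad\int|Du(t)-D\bar u|\,dm(t)\le C\tau^{-\beta\omega_1}.\tag{6.6}
$$
The second bound follows from the first, the boundedness of the gradients, and (6.4).

*Step 3: the measure.* We use Doeblin's argument on large balls. Let $\phi\in C_c^\infty$ with $|\phi|\le1$. By Lemma 3.1, $\|D\bar P_s\phi\|_\infty\le Cs^{-1/\sigma}$ for $s\le2$. So $\bar P_1\phi$ oscillates by at most $1$ on a fixed small ball $B_r$. By (4.2), $\bar P_1(x,B_r)\ge q:=cR^{-d-\sigma}$ for $x\in B_R$ and $R\ge1$. Therefore
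$$\operatorname{osc}_{B_R}\bar P_2\phi\le2-q.$$

Let $\mu=m(s)-\bar m$ and $y(s)=\|\mu\|_{TV}$. Each of $\mu^\pm$ has mass $y(s)/2$. If $y(s)>0$, then (6.4) gives
$$
\int\bar P_2\phi\,d\mu=\frac2{y(s)}\iint\big(\bar P_2\phi(x)-\bar P_2\phi(x')\big)d\mu^+(x)\,d\mu^-(x')\le\Big(1-\frac q2\Big)y(s)+CqR^{-\beta}.
$$
The final bound is trivial if $y(s)=0$. By Lemma 4.1(a),
$$
\int\phi\,d(m(s+2)-\bar m)=\int\bar P_2\phi\,d\mu+\int_s^{s+2}\!\!\int(\bar{\mathcal B}-\mathcal B)\cdot D\bar P_{s+2-s'}\phi\;dm(s')\,ds' .
$$
For $t-\tau/2\le s\le t-2$, estimate (6.6) now yields
$$
y(s+2)\le(1-q/2)\,y(s)+CqR^{-\beta}+C\tau^{-\beta\omega_1}.
$$
Iterating $\lfloor\tau/4\rfloor$ times gives
$$y(t)\le Ce^{-cq\tau}+CR^{-\beta}+Cq^{-1}\tau^{-\beta\omega_1}.$$
The choice $R^{d+\sigma}=\tau^{\beta\omega_1/2}$, together with (6.6), proves (2.1).

*Step 4: the lower bound.* Let $R\ge1$. On $B_{R/2}$ we have $\bar{\mathcal A}\chi_R\ge\int_{|z|\ge2R}\nu\ge cR^{-\sigma}$. Elsewhere $\bar{\mathcal A}\chi_R\ge-C/R$. Since $\int\bar{\mathcal A}\chi_R\,d\bar m=0$, we get
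$$\bar m(B_R^c)\ge cR^{1-\sigma}\qquad\text{for }R\ge1.$$
Take $R=At$ with $t\ge1$ and $A$ large. By (4.1) and $k\ge1$,
$$
\bar m(B_R^c)-m(t)(B_R^c)\ge t^{1-\sigma}\big(cA^{1-\sigma}-CA^{-1}-CA^{-\sigma}\big).
$$
The bracket is positive for large $A$ because $\sigma<2$. This proves (2.2). ∎

### 6.4. The capacity of the well

**Proof of Corollary 2.5.** The stationary equations involve $\kappa$ and $\bar m$ only through $\kappa\bar m$. Let $\kappa_c$ be the supremum of $\kappa M$ over all $\kappa>0$ and all bound states. Set $\kappa_c=0$ if there are none; then case (a) holds for every $\kappa$.

Suppose $\kappa_c>0$. Since $F(\cdot,0)=V$ does not depend on $\kappa$, the conclusion of Lemma 5.3 holds for every $\kappa$. Step 3 in Section 6.2 used the existence of a bound state only through that conclusion. So case (b) holds for every $\kappa$.

If $\lambda=0$, then $\kappa M=\kappa_c$. Indeed, this state and any other bound state can be rescaled to the larger of their two coupling constants, and then Lemma 5.2 applies. If $\lambda<0$, then $M=1$ and so $\kappa\le\kappa_c$. This gives $M=\min(1,\kappa_c/\kappa)$, and $\lambda<0$ for $\kappa<\kappa_c$.

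Now let $H=\frac12|p|^2$. By (3.6) and Lemma 4.1(a), a bound state satisfies $\lambda M=\int(\frac12|D\bar u|^2+F)\,d\bar m$. If $V\ge0$ this is positive, contradicting $\lambda\le0$. So $\kappa_c=0$.

For the last claim, choose $\gamma\in(2-\sigma,1)$ and $k\in(2-\gamma,\sigma)$, and let $\bar u=\langle x\rangle^\gamma-1$. The function $\mathcal L\langle x\rangle^k$ is bounded; for $\sigma<2$ its integrand is at most $C\min(|z|^2,|z|^k)$. Hence
$$(\mathcal L-D\bar u\cdot D)\langle x\rangle^k\le C-c\langle x\rangle^{k+\gamma-2}.$$
The Krylov–Bogolyubov argument gives an invariant probability measure $\pi$ with a finite moment of order $k+\gamma-2>0$. Define
$$V=-\mathcal L\bar u+\tfrac12|D\bar u|^2-K*\pi .$$
This function belongs to $C_b^\infty$, and each term decays algebraically. For the nonlocal term, split (4.4) at $|z|=|x|/2$. So the assumptions hold, after decreasing $a$ if necessary. The triple $(0,\bar u,\pi)$ is a bound state for $\kappa=1$, and therefore $\kappa_c=1$. ∎

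## Appendix A. Lipschitz and one-sided bounds without confinement

We complete the proof of Proposition 3.3. Let $G=1+\sup_{[0,T]\times\mathbb R^d}|Du|$, which is finite. Constants in this appendix do not depend on $G$.

*Step 1: typical optimal paths are almost straight.* Fix $(t,x)$. Let $X_s$, $0\le s\le T-t$, be the optimal process started at $x$ at time $t$. Its velocity $v_s=-\mathcal B(t+s,X_s)$ satisfies $|v_s|\le CG$. Write
$$
\xi_s=x+\int_0^sv_r\,dr=X_s-Z_s,\qquad\bar v_\ell=\frac{\xi_\ell-x}\ell,\qquad E_\ell=\int_0^\ell|v_s-\bar v_\ell|^2ds .
$$
Let $N$ be the martingale part of $u(t+s,X_s)$. Apply (3.3) and Markov's inequality on the intervals $[0,2^j]$, and recall that $\rho>1/\sigma$. This gives $C_1\ge1$ such that the event
$$
\Omega_0=\big\{|Z_s|+G^{-1}|N_s|\le C_1\langle s\rangle^\rho\ \text{ for all }s\in[0,T-t]\big\}
$$
has probability at least $3/4$.

Fix a path in $\Omega_0$. The times at which it is near the origin form the closed set
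$$S=\{s\in[0,T-t]:|\xi_s|\le2C_1\langle s\rangle^\rho\}.$$
Put $S_\ell=S\cap[0,\ell]$. Outside $S$ we have $|X_s|\ge\langle s\rangle^\rho$. So Itô's formula, the equality in (3.6), (3.7) and (F3) give
$$
u(t,x)\ge u(t+\ell,\xi_\ell)+\int_0^\ell L_\infty(v_s)\,ds-CG\big(\langle\ell\rangle^{1-2\eta}+|S_\ell|\big).\tag{A.1}
$$

Let $1\le\ell\le T-t$. By uniform convexity, $\int_0^\ell L_\infty(v_s)ds\ge\ell L_\infty(\bar v_\ell)+cE_\ell$. Comparing (A.1) with (3.8) for $w=\bar v_\ell$ gives
$$
E_\ell\le CG\big(\ell^{1-2\eta}+|S_\ell|\big).\tag{A.2}
$$
At the final time we can instead take $w=0$ and use that $g$ is bounded:
$$
\ell\,|\bar v_\ell|^2\le CG\big(\ell^{1-2\eta}+|S_\ell|\big)\qquad\text{if }\ell=T-t\ge1.\tag{A.3}
$$
By the Cauchy–Schwarz inequality,
$$
|\bar v_{\ell'}-\bar v_\ell|\le(2E_\ell/\ell)^{1/2}\qquad\text{for }\ell/2\le\ell'\le\ell.\tag{A.4}
$$

*Step 2: a fast path spends little time near the origin.* Suppose $\bar v_\ell\ne0$. Put $e=\bar v_\ell/|\bar v_\ell|$, $r=2C_1\langle\ell\rangle^\rho$ and
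$$S'=\{s\in[0,\ell]:|e\cdot\xi_s|\le r\}\supset S_\ell.$$
Integrating the derivative of the truncation of $e\cdot\xi_s$ at $\pm r$ gives $\int_{S'}e\cdot v_s\,ds\le2r$. Hence $|\bar v_\ell||S'|\le2r+(|S'|E_\ell)^{1/2}$, and so
$$
|S_\ell|\le\frac{4r}{|\bar v_\ell|}+\frac{E_\ell}{|\bar v_\ell|^2}.
$$
Insert this in (A.2). If $|\bar v_\ell|\ge C_2\sqrt G$ with $C_2$ large, the last term is absorbed by the left-hand side. Therefore
$$
E_\ell\le CG\ell^{1-2\eta}\quad\text{if }|\bar v_\ell|\ge C_2\sqrt G,\qquad\text{and}\qquad E_\ell\le CG\ell\quad\text{always}.\tag{A.5}
$$

*Step 3: the Lipschitz bound.* Differentiating (3.5) gives
$$
|(\partial_t+\mathcal A)Du|\le C_3(1+|Du|).\tag{A.6}
$$
If $T-t<1$, Gronwall's lemma gives $|Du(t,x)|\le C$. So let $T-t\ge1$.

Put $\ell_j=2^{-j}(T-t)$ for $0\le j\le J$, where $\ell_J\in[1,2)$, and let $y_j=|\bar v_{\ell_j}|/\sqrt G$. By (A.3), $y_0\le C$. By (A.4) and (A.5),
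$$
y_{j+1}\le\max\big(C_2+C,\ y_j+C\ell_j^{-\eta}\big).
$$
Since $\sum_j\ell_j^{-\eta}\le C$, we get $y_J\le C$. Together with (A.5), this shows that
$$\int_0^1|v_s|^2ds\le CG\qquad\text{on }\Omega_0.$$

By (A.6) and Itô's formula,
$$|Du(t,x)|\le\mathbb E|Du(t+s,X_s)|+C_3Gs.$$
Average this over $0<s<\min(1,\frac1{4C_3})$. On $\Omega_0$ use $|Du(t+s,X_s)|\le C(1+|v_s|)$, which follows from (H1). On the complement use $|Du|\le G$. We obtain
$$|Du(t,x)|\le C\sqrt G+\tfrac12G.$$
Taking the supremum over $(t,x)$ gives $G\le C$.

*Step 4: the one-sided bound.* We now know that $G\le C$, so we may assume $r:=|x|\ge1$. Let $\ell=r^{1+\eta}$. Then
$$r^2/\ell+\ell^{1-2\eta}\le2r^{1-\eta}.$$
Fix a path in $\Omega_0$ and let $\ell_*=\min(S\cup\{T-t\})$. Then $|S_{\ell_*}|=0$. Moreover, either $|\xi_{\ell_*}|\le C\langle\ell_*\rangle^\rho$ or $\ell_*=T-t$.

Suppose first that $\ell_*\le\ell$. By the Lipschitz bound in the first alternative, and the boundedness of $g$ in the second,
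$$u(t+\ell_*,\xi_{\ell_*})\ge u(t+\ell_*,0)-C\ell^\rho.$$
Now (A.1), and (3.8) at the origin with $w=0$, give $u(t,x)\ge u(t,0)-C\ell^{1-2\eta}$.

Suppose next that $\ell_*>\ell$. Then $|\bar v_{\ell_*}|\le r/\ell+C\ell^{-\eta}$. This is immediate in the first alternative and follows from (A.3) in the second. Descend dyadically from $\ell_*$ to $\ell$, using (A.2) and (A.4). This gives $|\bar v_\ell|\le r/\ell+C\ell^{-\eta}$, and hence
$$|\xi_\ell|\le2r+C\ell^{1-\eta}.$$
Apply (A.1), and then (3.8) at the origin with $w=\xi_\ell/\ell$:
$$
u(t,x)\ge u(t+\ell,\xi_\ell)-C\ell^{1-2\eta}\ge u(t,0)-Cr^2/\ell-C\ell^{1-2\eta}.
$$

In both cases $u(t,x)\ge u(t,0)-Cr^{1-\eta}$, which is Proposition 3.3(b). ∎

## References

[ABC] A. Arapostathis, A. Biswas, J. Carroll, On solutions of mean field games with ergodic cost, *J. Math. Pures Appl.* 107 (2017).

[ABG] A. Arapostathis, V. S. Borkar, M. K. Ghosh, *Ergodic Control of Diffusion Processes*, Cambridge University Press, 2012.

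[BBL] R. Benguria, H. Brezis, E. H. Lieb, The Thomas–Fermi–von Weizsäcker theory of atoms and molecules, *Comm. Math. Phys.* 79 (1981).

[BG] R. M. Blumenthal, R. K. Getoor, Some theorems on stable processes, *Trans. Amer. Math. Soc.* 95 (1960).

[BK] M. Bardi, H. Kouhkouh, Long-time behavior of deterministic mean field games with non-monotone interactions, arXiv:2304.09509.

[CCDE] A. Cecchin, G. Conforti, A. Durmus, K. Eichinger, The exponential turnpike phenomenon for mean field game systems: weakly monotone drifts and small interactions, arXiv:2409.09193.

[CCMW] P. Cannarsa, W. Cheng, C. Mendico, K. Wang, Long-time behavior of first-order mean field games on Euclidean space, *Dyn. Games Appl.* 10 (2020).

[CG] M. Cirant, D. Ghilli, Existence and non-existence for time-dependent mean field games with strong aggregation, arXiv:2011.00798.

[CiP] M. Cirant, A. Porretta, Long time behavior and turnpike solutions in mildly non-monotone mean field games, *ESAIM Control Optim. Calc. Var.* 27 (2021).

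[CLLP1] P. Cardaliaguet, J.-M. Lasry, P.-L. Lions, A. Porretta, Long time average of mean field games, *Netw. Heterog. Media* 7 (2012).

[CLLP2] P. Cardaliaguet, J.-M. Lasry, P.-L. Lions, A. Porretta, Long time average of mean field games with a nonlocal coupling, *SIAM J. Control Optim.* 51 (2013).

[CM] M. Cirant, A. R. Mészáros, Long time behavior and stabilization for displacement monotone mean field games, preprint, 2024.

[CMY] P. Cardaliaguet, R. Maillet, W. Yan, On the long-time behavior of mean field game systems with a common noise, arXiv:2509.17443.

[CP] P. Cardaliaguet, A. Porretta, Long time behavior of the master equation in mean field game theory, *Anal. PDE* 12 (2019).

[EJ] O. Ersland, E. R. Jakobsen, On fractional and nonlocal parabolic mean field games in the whole space, *J. Differential Equations* 301 (2021).

[EJP] O. Ersland, E. R. Jakobsen, A. Porretta, Long time behaviour of mean field games with fractional diffusion, arXiv:2505.06183.

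[GM] P. J. Graber, A. R. Mészáros, Sobolev regularity for first order mean field games, *Ann. Inst. H. Poincaré C* 35 (2018).

[He] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[HMC] M. Huang, R. P. Malhamé, P. E. Caines, Large population stochastic dynamic games: closed-loop McKean–Vlasov systems and the Nash certainty equivalence principle, *Commun. Inf. Syst.* 6 (2006).

[KKS] K. Khanin, D. Khmelev, A. Sobolevskii, A blow-up phenomenon in the Hamilton–Jacobi equation in an unbounded domain, arXiv:math/0312395; and On the velocities of Lagrangian minimizers, *Mosc. Math. J.* 5 (2005).

[LL] J.-M. Lasry, P.-L. Lions, Mean field games, *Jpn. J. Math.* 2 (2007).

[Mu] S. Muñoz, Self-similar intermediate asymptotics for first-order mean field games, preprint, 2024.

[OS] D. Ornstein, L. Sucheston, An operator theorem on $L_1$ convergence to zero with applications to Markov kernels, *Ann. Math. Statist.* 41 (1970).

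[PR] R. Pemantle, J. S. Rosenthal, Moment conditions for a sequence with negative drift to be uniformly bounded in $L^r$, *Stochastic Process. Appl.* 82 (1999).

[Sa] F. Santambrogio, Regularity via duality in calculus of variations and degenerate elliptic PDEs, *J. Math. Anal. Appl.* 457 (2018).
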